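\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Morse index and boundary holonomy]{Morse index and boundary holonomy of free boundary minimal surfaces in spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
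We study the Morse index of free boundary minimal surfaces of arbitrary codimension in spherical caps $\BB^n(r)$ and in the Euclidean ball. The lower bounds of Fraser--Schoen and Spezia in this generality depend only on $n$. We obtain three results: (1) An exact formula for the index of an orientable surface, in terms of its Euler characteristic, the lengths and holonomies of its boundary curves, and the index of a dual quadratic form; (2) For genus $\gamma$ and $b$ boundary components, the bound $\Ind\ge b+(n-3)(1-\gamma)$ in the Euclidean ball and for $r<\frac{\pi}{4}$, together with a bound for the area and a nonorientable version; and (3) For every $r<\frac{\pi}{2}$, a linear bound for the area and for $b$ in terms of the index and the genus.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a minimal submanifold is how much of its geometry and topology is controlled by its Morse index. For free boundary minimal submanifolds of the Euclidean ball, Fraser and Schoen \cite{FS} found $n$ unstable directions coming from translations. They used these directions to classify the annuli and M\"obius bands immersed by first Steklov eigenfunctions. Lima and Menezes \cite{LM} and Medvedev \cite{Med} carried this theory to the \emph{spherical caps}
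\[
\BB^n(r)=\{x\in\mathbb{S}^n\mid x_0\ge\cos r\},\qquad 0<r<\tfrac{\pi}{2}.
\]
Spezia \cite{Spezia} then treated M\"obius bands in caps, which required an index estimate in higher codimension. The following results are the closest to ours.

\begin{itemize}
\item In any codimension, a free boundary minimal submanifold of $\BB^n(r)$ that lies in no hyperplane through the origin has index at least $n$, see \textbf{Theorem C} in \cite{Spezia}.
\item In a convex domain of $\R^3$, an orientable free boundary minimal surface of genus $\gamma$ with $b$ boundary components has index at least $(2\gamma+b-1)/3$, see Ambrozio--Carlotto--Sharp \cite{ACS} and Sargent \cite{Sargent}. The test functions come from harmonic one-forms, and the argument is particular to codimension one.
\item Fraser \cite{Fraser00,Fraser07} estimated the index in higher codimension by adapting the holomorphic variations of Micallef and Moore \cite{MM} to the free boundary problem.
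\item In the other direction, Lima \cite{Lima} bounded the index from above in terms of area and topology.
\end{itemize}

To our knowledge, no published lower bound in arbitrary codimension grows with the number of boundary components. In this work we prove such bounds, and we derive them from an exact formula for the index.

Throughout, $n\ge3$ and $\BB$ is either a cap $\BB^n(r)$ with $0<r<\frac\pi2$ or the Euclidean unit $n$-ball. We write $\kappa$ for its sectional curvature and $\beta$ for the principal curvature of its boundary. Thus $(\kappa,\beta)=(1,\cot r)$ in a cap and $(\kappa,\beta)=(0,1)$ in the Euclidean ball. The map $\Phi:\Sigma\to\BB$ is a smooth free boundary minimal immersion of a compact connected surface with $b\ge1$ boundary components, and $\Ind(\Sigma)$ is its Morse index. The number $\gamma$ is the genus of $\Sigma$ if $\Sigma$ is orientable, and the number of cross-caps otherwise.

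Let $F$ be the pullback to $\partial\Sigma$ of the tangent bundle of the sphere $\partial\BB$, with its Levi-Civita connection $D$. Let $T$ be the unit tangent of $\partial\Sigma$. The operator
\[
P=-iD_T\qquad\text{on sections of }F\otimes\C
\]
is self-adjoint. It anticommutes with conjugation, so its spectrum is symmetric. We define
\[
\N=\text{the number of eigenvalues of $P$ in }(-\beta,\beta),
\]
counted with multiplicity. This number is elementary to compute. If parallel transport of $\partial\BB$ around a boundary component $\Gamma$ has eigenvalues $e^{i\theta_1},\dots,e^{i\theta_{n-1}}$, then $\Gamma$ contributes
\begin{equation}\label{eq:N}
\N_\Gamma=\#\{(j,k)\mid 1\le j\le n-1,\ k\in\mathbb{Z},\ |\theta_j+2\pi k|<\beta|\Gamma|\}.
\end{equation}

Suppose that $\Sigma$ is oriented. Denote by $(\cdot,\cdot)$ the complex bilinear extension of the metric, and by $\langle v,w\rangle=(v,\bar w)$ the Hermitian one. Consider the smooth $(1,0)$-forms $\eta$ with values in $\Phi^*T\BB\otimes\C$ that satisfy
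\[
(\eta,\partial\Phi)=0.
\]
This is the linearization of the conformality relation $(\partial\Phi,\partial\Phi)=0$. In the Euclidean case we also require that $\eta$ be holomorphic, that is, $\dv\eta=0$. Let $\eta_\partial$ be the component of $\eta(T)$ tangent to $\partial\BB$. The \emph{dual index form} is
\[
\I^*(\eta)=\int_\Sigma\big(|\dv\eta|^2-|\eta|^2\big)+2\int_{\partial\Sigma}\big\langle(P+\beta)^{-1}\eta_\partial,\eta_\partial\big\rangle .
\]
If $\beta$ is an eigenvalue of $P$, we replace it in this definition by any sufficiently close smaller number. We write $\Ind(\I^*)$ for the largest complex dimension of a space on which $\I^*$ is negative definite.

\begin{thmA}
If $\Sigma$ is orientable, then
\[
\Ind(\Sigma)=\frac{(n-3)\chi(\Sigma)+\N}{2}+\Ind(\I^*).
\]
\end{thmA}

In particular, the first term is a lower bound for the index that can be read from the topology and the boundary curves. For every $n$, it equals the index of the totally geodesic disk and that of the critical catenoid, see \textbf{Remark \ref{rmk:sharp}}. Estimating the holonomy of a closed spherical curve by its length, we obtain:

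\begin{thmB}
Let $\BB$ be the Euclidean ball or a cap with $r<\frac\pi4$, and set $m=\max\{b,\ \beta|\partial\Sigma|/2\pi\}$. If $\Sigma$ is orientable, then
\[
\Ind(\Sigma)\ge m+(n-3)(1-\gamma).
\]
If $\Sigma$ is nonorientable, then $3\Ind(\Sigma)\ge 2m+2(n-3)-(3n-5)\gamma$.
\end{thmB}

In the Euclidean ball $m=\max\{b,|\Sigma|/\pi\}$. So an orientable surface of genus zero and index $I$ has at most $I-n+3$ boundary components and area at most $(I-n+3)\pi$, whatever its codimension. In larger caps the same control holds with a less explicit constant.

\begin{thmC}
For every $n\ge 3$ and $0<r<\frac\pi2$ there is a constant $C(n,r)$ such that every free boundary minimal surface in $\BB^n(r)$, orientable or not, satisfies
\[
b+|\partial\Sigma|+|\Sigma|\le C(n,r)\big(\Ind(\Sigma)+\gamma\big).
\]
\end{thmC}

Holomorphic test variations come from \cite{MM,Fraser00,Fraser07}, and \textbf{Proposition \ref{prop:identity}} is a free boundary counterpart of the comparison between area and energy of Ejiri and Micallef \cite{EM}; see also \cite{FS,Lima}. Our main point is the boundary condition. Real boundary values lead to a problem of index $(n-3)\chi(\Sigma)$, which does not increase with $b$. We show that the boundary term of the index form is exactly the quadratic form of $P-\beta$. We can then impose the spectral condition of Atiyah, Patodi and Singer \cite{APS} for this operator. In the nonorientable case we use a meromorphic function that commutes with the antipodal map, a device which appears in the work of Ross \cite{Ross}.

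These results have two limitations. They do not bound the genus by the index. They also do not settle whether the critical catenoid is the only surface of index four in the Euclidean three-ball; see \cite{Tran26} for the status of that conjecture. For an orientable surface of index four, \textbf{Theorem B} gives only $b\le4$ and $|\Sigma|\le 4\pi$.

The paper is organized as follows. In Section \ref{sec:form} we rewrite the index form in terms of a Cauchy--Riemann operator. \textbf{Theorem A} is proved in Section \ref{sec:formula}, and \textbf{Theorems B} and \textbf{C} in Section \ref{sec:estimates}.

\section{The index form and holomorphic variations}\label{sec:form}

Let $N$ be the normal bundle of $\Sigma$, $B$ the second fundamental form, $\nabla$ the ambient connection and $\nu$ the outward conormal. The Hermitian extension of the index form to sections of $N\otimes\C$ is
\begin{equation}\label{eq:I}
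\I(s)=\int_\Sigma\Big(|\nabla^\perp s|^2-\sum_{i,j}|(s,B(e_i,e_j))|^2-2\kappa|s|^2\Big)-\beta\int_{\partial\Sigma}|s|^2 .
\end{equation}
Its complex index is $\Ind(\Sigma)$.

In this section and the next, $\Sigma$ is oriented. For a positive orthonormal frame $e_1,e_2$ put
\[
\e=\frac{e_1-ie_2}{\sqrt2},\qquad \Omega=B(\e,\e).
\]
Along $\partial\Sigma$ we always take $(e_1,e_2)=(\nu,T)$. Minimality means that $B(\e,\eb)=0$. By the free boundary condition $\nu$ is the unit normal of $\partial\BB$, so
\begin{equation}\label{eq:umbilic}
\nabla_T\nu=\beta T .
\end{equation}

The line bundle $L=\C\e$ is preserved by $\nabla_{\eb}$, by minimality. Hence $\nabla_{\eb}$ induces a Cauchy--Riemann operator $\db$ on
\[
E=(\Phi^*T\BB\otimes\C)/L,
\]
a bundle of rank $n-1$. We identify $E$ with $(N\otimes\C)\oplus\bar L$ and write its sections as $V=s+\sigma$. Then $|\db V|$ is the norm of the component of $\nabla_{\eb}V$ orthogonal to $L$. We also set
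\[
H(V)=(\nabla_\e V,\e)=(\nabla_\e\sigma,\e)-(s,\Omega).
\]

Along the boundary, each element of $E$ has a unique representative tangent to $\partial\BB$. Explicitly,
\begin{equation}\label{eq:Y}
V=s+\frac\psi2(\nu+iT)\quad\text{is represented by}\quad Y=s+i\psi T .
\end{equation}
This identifies $E|_{\partial\Sigma}$ with $F\otimes\C$, and we call $Y$ the \emph{boundary value} of $V$. Define
\begin{equation}\label{eq:Q}
Q(V)=2\int_\Sigma\big(|\db V|^2-\kappa|V|^2\big)+\int_{\partial\Sigma}\langle(P-\beta)Y,Y\rangle .
\end{equation}

\begin{prop}\label{prop:identity}
For every smooth section $V=s+\sigma$ of $E$,
\[
\I(s)=Q(V)-2\int_\Sigma|H(V)|^2 .
\]
\end{prop}

\begin{proof}
Put $J(V)=\int_\Sigma\big(|\nabla_\e V|^2-|\nabla_{\eb}V|^2\big)$. The integrand is $2\Im\langle\nabla_{e_2}V,\nabla_{e_1}V\rangle$. The exterior derivative of the one-form $\Im\langle\nabla V,V\rangle$, evaluated on $(e_1,e_2)$, is this integrand plus $\Im\langle R(e_1,e_2)V,V\rangle$. The ambient curvature satisfies $R(e_1,e_2)s=0$ and $R(e_1,e_2)\sigma=i\kappa\sigma$. With the notation $q(v,w)=\Im\langle\nabla_Tv,w\rangle$, Stokes' theorem gives
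\begin{equation}\label{eq:J}
J(V)=\int_{\partial\Sigma}q(V,V)-\kappa\int_\Sigma|\sigma|^2,\qquad J(s)=\int_{\partial\Sigma}q(s,s).
\end{equation}

Since $B(\e,\eb)=0$ and $\bar L$ is parallel for the connection of $\Sigma$, the Gauss and Weingarten formulas give
\[
|\nabla_\e V|^2=|\nabla^\perp_\e s|^2+|H(V)|^2,\qquad |\nabla_{\eb}V|^2=|\db V|^2+|(s,\bar\Omega)|^2 .
\]
For $V=s$ we have $|H(s)|=|(s,\Omega)|$ and $|\db s|=|\nabla^\perp_{\eb}s|$. Therefore
\[
2J(V)-J(s)=\int_\Sigma\Big(|\nabla^\perp s|^2-|(s,\Omega)|^2-|(s,\bar\Omega)|^2+2|H(V)|^2-2|\db V|^2\Big).
\]
Observe that $|(s,\Omega)|^2+|(s,\bar\Omega)|^2=\sum_{i,j}|(s,B(e_i,e_j))|^2$. Comparing with \eqref{eq:I} and \eqref{eq:J}, we obtain
\begin{equation}\label{eq:step}
\begin{split}
\I(s)={}&2\int_\Sigma\big(|\db V|^2-\kappa|V|^2-|H(V)|^2\big)\\
&+\int_{\partial\Sigma}\big(2q(V,V)-q(s,s)-\beta|s|^2\big).
\end{split}
\end{equation}

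It remains to compute the boundary term. Write $u=i\psi T$ and $v=\psi\nu$, so that $V=s+\frac12(u+v)$ and $Y=s+u$. By \eqref{eq:umbilic},
\[
q(s,v)=q(v,s)=0,\qquad q(u,v)=q(v,u)=-\beta|\psi|^2 .
\]
Moreover $q(u,u)=q(v,v)=\Im(\bar\psi\,T\psi)$. Expanding,
\begin{align*}
2q(V,V)-q(s,s)&=q(s,s)+q(s,u)+q(u,s)+q(u,u)-\beta|\psi|^2\\
&=q(Y,Y)-\beta|\psi|^2 .
\end{align*}
As $Y$ is tangent to $\partial\BB$, we have $q(Y,Y)=\Im\langle D_TY,Y\rangle=\Re\langle PY,Y\rangle$. Since $|Y|^2=|s|^2+|\psi|^2$, the boundary terms of \eqref{eq:step} and \eqref{eq:Q} agree.
\end{proof}

We need two standard facts, both of which use that $\Sigma$ is connected and has nonempty boundary.

\begin{lema}\label{lem:dbar}
Let $\db$ be a Cauchy--Riemann operator on a complex vector bundle over $\Sigma$.
\begin{enumerate}
\item A holomorphic section of class $H^1$ that vanishes on $\partial\Sigma$ is zero.
\item The operator $\db$ has a right inverse that is bounded on $L^2$ and preserves smoothness up to the boundary.
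\end{enumerate}
\end{lema}

\begin{proof}
Extend the operator to a slightly larger surface, and extend the section by zero. The extension is holomorphic and vanishes on an open set, which proves (1). The same argument applies to the formal adjoint $\db^*$. Hence the Dirichlet problem for $\db\db^*$ is uniquely solvable, and $\db^*(\db\db^*)^{-1}$ is the required right inverse.
\end{proof}

\begin{lema}\label{lem:sameindex}
The index of $Q$ on $H^1(E)$ is $\Ind(\Sigma)$.
\end{lema}

\begin{proof}
The form $Q$ is continuous on $H^1(E)$, so it suffices to consider smooth sections. If $Q$ is negative definite on a subspace, then by \textbf{Proposition \ref{prop:identity}} the map $V\mapsto s$ is injective there, and $\I$ is negative definite on its image.

Conversely, for a given $s$, the equation $H(s+\sigma)=0$ prescribes $\nabla_\e\sigma$. Its conjugate is an inhomogeneous Cauchy--Riemann equation for the section $\bar\sigma$ of $L$. By \textbf{Lemma \ref{lem:dbar}} it has a smooth solution $\sigma$ that depends linearly on $s$, and for this solution $Q(s+\sigma)=\I(s)$.
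\end{proof}

\section{An index formula for free boundary minimal surfaces}\label{sec:formula}

We first count the holomorphic sections whose boundary values make the last term of \eqref{eq:Q} negative. Let $\Pi_+$ be the spectral projection of $P$ onto $[\beta,\infty)$, and let $\Pi_-=1-\Pi_+$.

For later use we allow a twist. Let $\Xi$ be a holomorphic line bundle over $\Sigma$, and let $e$ be a nowhere vanishing section of $\Xi|_{\partial\Sigma}$. Denote by $\deg(\Xi,e)$ the number of zeros, counted with sign, of a generic smooth extension of $e$. The boundary value of a section of $E\otimes\Xi$ is written as $Y\otimes e$.

\begin{lema}\label{lem:APS}
The operator $\db$, on the $H^1$ sections of $E\otimes\Xi$ with $\Pi_+Y=0$, is Fredholm of index
\[
\frac{(n-3)\chi(\Sigma)+\N}{2}+(n-1)\deg(\Xi,e).
\]
\end{lema}

\begin{proof}
We use \textbf{Theorem 3.10} of \cite{APS}, which for Cauchy--Riemann operators reads as follows. Let $W$ be a Hermitian bundle over $\Sigma$ with a unitary connection. Suppose that the metrics and the connection are products near the boundary, and put $A=-i\nabla^W_T$. Impose the condition that the boundary value have no component in the nonnegative eigenspaces of $A$. Then $\db$ is Fredholm of index
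\begin{equation}\label{eq:APS}
\int_\Sigma c_1(W)+\frac{\operatorname{rank}W}{2}\,\chi(\Sigma)-\frac{\dim\ker A+\eta_A}{2},
\end{equation}
where $c_1(W)$ is the Chern form and $\eta_A$ is the eta invariant.

On $W=E\otimes\Xi$, choose a metric and a connection that are products near $\partial\Sigma$ and that agree on $\partial\Sigma$ with those of $F\otimes\C$. This changes $\db$ by a term of order zero, and it gives $A=P$. Next deform the metric of $\Sigma$ to a product near the boundary, through metrics that coincide at the points of $\partial\Sigma$. The principal symbol along the boundary does not change. The boundary problem thus remains elliptic, and its index is constant. So we may apply \eqref{eq:APS}, and $\eta_P=0$ because the spectrum of $P$ is symmetric.

Let $f$ be the unit section of $\det F$ given by an orientation of $\partial\BB$. It is parallel for $D$, and hence
\[
\int_\Sigma c_1(W)=\deg(\det E,f)+(n-1)\deg(\Xi,e).
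\]
We have $L\otimes\det E=\det(\Phi^*T\BB)\otimes\C$. Because $T$ lies in $F$, this isomorphism sends $\e\otimes f$ to $\nu\wedge f/\sqrt2$. The latter is a constant multiple of the ambient volume element, so it extends over $\Sigma$ without zeros. By the Poincar\'e--Hopf theorem $\deg(L,\e)=\chi(\Sigma)$, and therefore $\deg(\det E,f)=-\chi(\Sigma)$.

With $h=\dim\ker P$, the number \eqref{eq:APS} is thus
\[
\tfrac12(n-3)\chi(\Sigma)-\tfrac12h+(n-1)\deg(\Xi,e).
\]
Relaxing the boundary condition to $\Pi_+Y=0$ raises the index by the number of eigenvalues in $[0,\beta)$, which is $(\N+h)/2$.
\end{proof}

The next lemma measures the difference between a Morse index and a Fredholm index. For a space $U$ with a Hermitian form, $n_+(U)$ and $n_-(U)$ denote the largest dimensions of a positive definite and of a negative definite subspace.

\begin{lema}\label{lem:duality}
Let $\K_+$ and $\K_-$ be Hilbert spaces, and equip $\K_+\oplus\K_-$ with the form $[x,x]=\|x_+\|^2-\|x_-\|^2$. Let $R$ be a closed subspace with $n_-(R)<\infty$, and let $S$ be its orthogonal space for this form. If the projection $R\to\K_+$ is Fredholm of index $\mu$, then
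\[
n_-(R)=\mu+n_+(S).
\]
\end{lema}

\begin{proof}
Let $R'$ be the orthogonal space in $R$ of a maximal negative definite subspace. It is closed, it has codimension $n_-(R)$ in $R$, and the form is nonnegative on it. Let $S'\subset S$ be positive definite and of finite dimension. Since $R'$ and $S'$ are orthogonal, their sum is direct and the form is nonnegative on it. Consequently the projection $R'\oplus S'\to\K_+$ is injective, and its index $\mu-n_-(R)+\dim S'$ is at most zero. This proves
\[
n_+(S)\le n_-(R)-\mu .
\]

The hypothesis says that $(R,\K_-)$ is a Fredholm pair of subspaces of index $\mu$. Their annihilators $(S,\K_+)$ then form a Fredholm pair of index $-\mu$, see \cite[Chapter IV, \S4.1]{Kato}. That is, the projection $S\to\K_-$ is Fredholm of index $-\mu$. Repeating the first paragraph with the sign of the form reversed, and with $R$ and $S$ exchanged, we get $n_-(R)\le n_+(S)+\mu$.
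\end{proof}

\begin{thmA}
If $\Sigma$ is orientable, then
\[
\Ind(\Sigma)=\frac{(n-3)\chi(\Sigma)+\N}{2}+\Ind(\I^*).
\]
\end{thmA}

\begin{proof}
Replacing $\beta$ in \eqref{eq:Q} by a sufficiently close $\beta'<\beta$ adds a small nonnegative term to $Q$. This changes neither the index of $Q$, which is finite, nor the number $\N$. We may therefore assume that $P-\beta$ is invertible. Set $M=|P-\beta|^{1/2}$ and
\begin{align*}
\K_+&=L^2(\Lambda^{0,1}\otimes E)\oplus\Pi_+L^2(F\otimes\C),\\
\K_-&=L^2(E)\oplus\Pi_-L^2(F\otimes\C).
\end{align*}
Let $R$ be the image of $H^1(E)$ under
\[
V\longmapsto\big(\sqrt2\,\db V,\ M\Pi_+Y\,;\ \sqrt2\,V,\ M\Pi_-Y\big).
\]
When $\kappa=0$, the summand $L^2(E)$ and the third entry are omitted, here and below.

This map is injective by \textbf{Lemma \ref{lem:dbar}}, and it pulls $[\cdot,\cdot]$ back to $Q$. So $n_-(R)=\Ind(\Sigma)$ by \textbf{Lemma \ref{lem:sameindex}}. The trace $H^1\to H^{1/2}$ is onto, and $M:H^{1/2}\to L^2$ is an isomorphism. Hence, by \textbf{Lemma \ref{lem:APS}} with trivial twist, the component of the map in $\K_+$ is Fredholm of index
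\[
\mu=\tfrac12\big((n-3)\chi(\Sigma)+\N\big).
\]
In particular $R$ is closed. By \textbf{Lemma \ref{lem:duality}}, it only remains to show that $n_+(S)=\Ind(\I^*)$.

The condition $(\eta,\partial\Phi)=0$ says that $\eta$ takes values in $(N\otimes\C)\oplus L$. This bundle is the conjugate of $E$, and it is dual to $E$ under $(\cdot,\cdot)$. For a $(1,0)$-form we have $|\eta|=|\eta(\e)|$ and $\dv\eta=(\nabla_{\eb}\eta)(\e)$, and along the boundary $\eta(\e)=-i\sqrt2\,\eta(T)$. The divergence theorem, applied to the vector field $(V,\eta(\e))\,\eb$, gives
\begin{equation}\label{eq:Green}
\int_\Sigma\big((\db V,\eta)+(V,\dv\eta)\big)=-i\int_{\partial\Sigma}(Y,\eta_\partial).
\end{equation}
If only $\eta$ and $\dv\eta$ are in $L^2$, this formula defines $\eta_\partial\in H^{-1/2}$, continuously in the graph norm.

Write an element of $\K_+\oplus\K_-$ as $x=(\sqrt2\,\bar\eta,\ h_+\,;\ \sqrt2\,\bar\zeta,\ h_-)$, with $\zeta=0$ when $\kappa=0$. It belongs to $S$ if and only if
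\[
2\int_\Sigma\big((\db V,\eta)-(V,\zeta)\big)+\int_{\partial\Sigma}\langle MY,h_+-h_-\rangle=0\qquad\text{for all }V\in H^1(E).
\]
Testing first with compactly supported sections, and then using \eqref{eq:Green}, we see that this is equivalent to
\[
\zeta=-\dv\eta,\qquad M(h_+-h_-)=-2i\,\overline{\eta_\partial}.
\]
Thus $S$ is parametrized by the forms $\eta\in L^2$ with $\dv\eta\in L^2$ when $\kappa=1$, and with $\dv\eta=0$ when $\kappa=0$. Since $P$ anticommutes with conjugation,
\[
\|h_+\|^2-\|h_-\|^2=4\int_{\partial\Sigma}\langle(P-\beta)^{-1}\overline{\eta_\partial},\overline{\eta_\partial}\rangle=-4\int_{\partial\Sigma}\langle(P+\beta)^{-1}\eta_\partial,\eta_\partial\rangle .
\]
Hence $[x,x]=-2\,\I^*(\eta)$.

Finally, smooth forms are dense in $S$. For $\kappa=1$ this is the density of smooth sections in the maximal domain of a first order operator. For $\kappa=0$, approximate $\eta$ by smooth forms in the graph norm, and make them holomorphic with the right inverse of \textbf{Lemma \ref{lem:dbar}}. So $n_+(S)=\Ind(\I^*)$.
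\end{proof}

\begin{rmk}\label{rmk:sharp}
For a totally geodesic disk the holonomy is trivial and $\beta|\partial\Sigma|\le2\pi$. Hence $\N=n-1$, and the first term of the formula is $n-2$, which is the index.

For the critical catenoid in the Euclidean $n$-ball, let $t\tanh t=1$ with $t>0$. Each boundary circle has length $2\pi/t\approx5.24$. Its holonomy angles are $\pm2\pi(1-1/\cosh t)\approx\pm2.81$, together with $n-3$ zeros. Each circle contributes $4+(n-3)$ to $\N$, so the first term is $n+1$. This is again the index. Indeed, the index in the three-ball is $4$ \cite{Devyver,SZ,Tran20}, and each further coordinate direction adds one because the first nonzero Steklov eigenvalue is $1$ \cite{FS}.
\end{rmk}

\section{Index estimates in spherical caps}\label{sec:estimates}

\subsection{Holonomy of the boundary}

To use \textbf{Theorem A} we must bound $\N$ from below.

\begin{lema}\label{lem:holonomy}
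Consider a closed immersed curve of length $\ell$ in the unit sphere $\mathbb{S}^{n-1}$, with holonomy angles $\theta_1,\dots,\theta_{n-1}\in(-\pi,\pi]$. Then
\[
\sum_j|\theta_j|\,(2\pi-|\theta_j|)\le\ell^2 .
\]
In particular $|\theta_j|\le\ell/\sqrt2$ for every $j$.
\end{lema}

\begin{proof}
Let $x(t)$ be a unit speed parametrization. Take a parallel unitary frame $Y_j:[0,\ell]\to\C^n$ of the complexified tangent bundle of the sphere, with $Y_j(\ell)=e^{i\theta_j}Y_j(0)$. Then $Y_j'=-(Y_j,x')\,x$, so
\[
\langle Y_j',Y_j\rangle=0,\qquad \sum_j|Y_j'|^2=1 .
\]

Fix $j$, and suppose that $\theta=\theta_j\ge0$; the other case follows by conjugation. Expand $Y_j=\sum_kc_ke^{i\omega_kt/\ell}$, where $\omega_k=\theta+2\pi k$. The relations $|Y_j|=1$ and $\langle Y_j',Y_j\rangle=0$ give $\sum|c_k|^2=1$ and $\sum|c_k|^2\omega_k=0$. Since $(\omega_k-\theta)(\omega_k-\theta+2\pi)\ge0$ for all $k$, we find
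\[
\ell\int_0^\ell|Y_j'|^2=\sum_k|c_k|^2\omega_k^2\ge\theta(2\pi-\theta).
\]
Summing over $j$ proves the inequality.

The holonomy lies in $SO(n-1)$, so each nonzero value of $|\theta_j|$ occurs at least twice. Hence $2\theta_j^2\le2|\theta_j|(2\pi-|\theta_j|)\le\ell^2$.
\end{proof}

\begin{lema}\label{lem:N}
In the Euclidean ball, and in a cap with $r<\frac\pi4$,
\begin{equation}\label{eq:Nsmall}
\N-(n-3)b\ge2\max\Big\{b,\ \frac{\beta|\partial\Sigma|}{2\pi}\Big\}.
\end{equation}
In every cap with $r<\frac\pi2$,
\begin{equation}\label{eq:Nlarge}
\N-(n-3)b\ge2b-\frac{\beta|\partial\Sigma|}{\pi\cos^2r}.
\end{equation}
\end{lema}

\begin{proof}
Let $\Gamma$ be a boundary component, and let $\ell$ be its length after $\partial\BB$ is rescaled to radius one. Then $\beta|\Gamma|=\ell\cos r$ in a cap, and $\beta|\Gamma|=\ell$ in the Euclidean ball.

Under the first hypothesis, \textbf{Lemma \ref{lem:holonomy}} gives $|\theta_j|<\beta|\Gamma|$. So for each $j$ at least one $k$ is counted in \eqref{eq:N}. The number of such $k$ is also at least $\beta|\Gamma|/\pi-1$. It is therefore at least $m_\Gamma=\max\{1,\beta|\Gamma|/2\pi\}$, and
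\[
\N_\Gamma-(n-3)\ge(n-1)m_\Gamma-(n-3)\ge2m_\Gamma .
\]
Summing over $\Gamma$ gives \eqref{eq:Nsmall}.

In a general cap, let $d$ be the number of $j$ with $|\theta_j|\ge\ell\cos r$. Then $\N_\Gamma\ge n-1-d$. By \textbf{Lemma \ref{lem:holonomy}} we have $d\,\pi\ell\cos r\le\ell^2$, that is, $d\le\beta|\Gamma|/(\pi\cos^2r)$. Summing gives \eqref{eq:Nlarge}.
\end{proof}

\subsection{Nonorientable surfaces}

The deck transformation of the orientable double cover is antiholomorphic, so holomorphic variations need not descend to $\Sigma$. Symmetrizing them creates a cross term in the index form. We remove this term by twisting with a null line bundle in $\C^3$.

\begin{prop}\label{prop:nonorientable}
If $\Sigma$ is nonorientable with $\gamma$ cross-caps, then
\[
3\Ind(\Sigma)\ge(n-3)\chi(\Sigma)+\N-2(n-1)\gamma .
\]
\end{prop}

\begin{proof}
Close up $\Sigma$ with $b$ disks and extend its metric. The orientable double cover of the closed surface is a Riemann surface $X$ of genus $\gamma-1$, with an antiholomorphic involution $\tau$ without fixed points. Let $\tilde\Sigma\subset X$ be the preimage of $\Sigma$. It is connected, its Euler characteristic is $2\chi(\Sigma)$, and the number \eqref{eq:N} summed over its boundary is $2\N$.

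\textbf{Step 1: The twisting bundle.} On a compact Riemann surface of genus $g$ with such an involution, there is a $\tau$-invariant divisor class that contains no $\tau$-invariant divisor and has degree congruent to $g-1$ modulo $2$, see \textbf{Proposition 2.2} in \cite{GH}. Adding a multiple of $p+\tau p$, we may take its degree to be $g+1=\gamma$. By the Riemann--Roch theorem the class then contains an effective divisor $Z$. Let $G$ be a meromorphic function with divisor $Z-\tau Z$.

The product $G\cdot\overline{G\circ\tau}$ is a nonzero real constant, which we normalize to $\pm1$. If it were $1$, Hilbert's Theorem 90 would give $G=u/\overline{u\circ\tau}$ for a meromorphic function $u$. Then $Z-(u)$ would be an invariant divisor in the class. Hence
\[
G\circ\tau=-1/\bar G,\qquad \deg G\le\gamma .
\]

Let $\Xi\subset X\times\C^3$ be the holomorphic line bundle spanned by
\[
\xi=\big(1-G^2,\ i(1+G^2),\ 2G\big).
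\]
Its degree is $-2\deg G\ge-2\gamma$. We have $(\xi,\xi)=0$ and $\xi\circ\tau=-\bar G^{-2}\bar\xi$. In particular $\tau^*\Xi=\bar\Xi$, and $\Xi$ is Hermitian orthogonal to $\bar\Xi$.

\textbf{Step 2: The boundary section.} Near each closed disk $\Delta$ of the complement of $\tilde\Sigma$, take a nowhere vanishing holomorphic section $\xi_0$ of $\Xi$, and put $e_0=\xi_0/|\xi_0|$. Then $\Im\langle de_0,e_0\rangle=*\,d\log|\xi_0|$. Since $\log|\xi_0|$ is subharmonic, this form has nonnegative integral over $\partial\Delta$. Its integral is thus nonpositive when the circle is oriented as a component of $\partial\tilde\Sigma$.

Multiplying $e_0$ by $e^{i\varphi}$, for a suitable real function $\varphi$, we obtain a unit section $e$ of $\Xi|_{\partial\tilde\Sigma}$ such that
\begin{equation}\label{eq:e}
\Im\langle Te,e\rangle\le0,\qquad\deg(\Xi,e)=\deg\Xi\ge-2\gamma .
\end{equation}

\textbf{Step 3: Negative directions on the cover.} Let $U$ be the space of holomorphic sections $V$ of $E\otimes\Xi$ over $\tilde\Sigma$ whose boundary value $Y\otimes e$ satisfies $\Pi_+Y=0$. They are smooth by elliptic regularity. By \textbf{Lemma \ref{lem:APS}} and \eqref{eq:e},
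\[
\dim U\ge(n-3)\chi(\Sigma)+\N-2(n-1)\gamma .
\]

Regard $V\in U$ as a triple of holomorphic sections of $E$. Let $s$ be its normal part, and let $\I(s)$ denote the sum of the index forms on $\tilde\Sigma$ of the three components. By \textbf{Proposition \ref{prop:identity}},
\[
\I(s)\le\int_{\partial\tilde\Sigma}\Big(\langle(P-\beta)Y,Y\rangle+|Y|^2\Im\langle Te,e\rangle\Big).
\]
If $V\ne0$, then $Y\neq0$ by \textbf{Lemma \ref{lem:dbar}}, and the right side is negative.

\textbf{Step 4: Descent.} The section $s'=\tau^*s$ takes values in $N\otimes\bar\Xi$. We claim that $\I(s,s')=0$. The terms of order zero vanish pointwise because $\Xi\perp\bar\Xi$. As $\bar\Xi$ is antiholomorphic, $\nabla^\perp_\e s'$ again takes values in $N\otimes\bar\Xi$. On the other hand $(\xi,\xi)=(d\xi,\xi)=0$, so $\nabla^\perp_\e s$ is Hermitian orthogonal to $N\otimes\bar\Xi$. Therefore $\langle\nabla_\e^\perp s,\nabla_\e^\perp s'\rangle=0$. Exchanging the roles of $s$ and $s'$ gives $\langle\nabla_{\eb}^\perp s,\nabla_{\eb}^\perp s'\rangle=0$, and the claim follows.

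Consequently $\I(s+s')=2\,\I(s)<0$ for every nonzero $V\in U$. The sections $s+s'$ depend linearly on $V$ and are invariant under $\tau$, so they descend to sections of $N\otimes\C^3$ over $\Sigma$. The index of $\I$ on that bundle is $3\Ind(\Sigma)$, which is therefore at least $\dim U$.
\end{proof}

\subsection{Bounds for the topology and the area}

\begin{thmB}
Let $\BB$ be the Euclidean ball or a cap with $r<\frac\pi4$, and set $m=\max\{b,\ \beta|\partial\Sigma|/2\pi\}$. If $\Sigma$ is orientable, then $\Ind(\Sigma)\ge m+(n-3)(1-\gamma)$. If $\Sigma$ is nonorientable, then $3\Ind(\Sigma)\ge 2m+2(n-3)-(3n-5)\gamma$.
\end{thmB}

\begin{proof}
In the orientable case $\chi(\Sigma)=2-2\gamma-b$, and \textbf{Theorem A} gives
\begin{equation}\label{eq:or}
2\Ind(\Sigma)\ge\big(\N-(n-3)b\big)+2(n-3)(1-\gamma).
\end{equation}
In the nonorientable case $\chi(\Sigma)=2-\gamma-b$, and \textbf{Proposition \ref{prop:nonorientable}} gives
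\begin{equation}\label{eq:nonor}
3\Ind(\Sigma)\ge\big(\N-(n-3)b\big)+2(n-3)-(3n-5)\gamma .
\end{equation}
Both statements now follow from \eqref{eq:Nsmall}.
\end{proof}

For larger caps we need a separate bound for the length in \eqref{eq:Nlarge}. Let $0=\sigma_0<\sigma_1\le\cdots$ be the Steklov eigenvalues of $\Sigma$ with frequency zero. Hassannezhad \cite[Section 4]{Has} proved that a bounded smooth domain in a surface conformal to a complete metric $g_0$ of curvature at least $-1$ satisfies
\[
\sigma_k\cdot(\text{boundary length})\le C\,\big(k+g_0\text{-area of the domain}\big),
\]
with a universal constant $C$. Closing up $\Sigma$ with disks and uniformizing, we obtain a universal constant $C_0$ such that
\begin{equation}\label{eq:Has}
\sigma_k\,|\partial\Sigma|\le C_0(k+\gamma)\qquad\text{for all }k\ge1 .
\end{equation}

\begin{thmC}
For every $n\ge3$ and $0<r<\frac\pi2$ there is a constant $C(n,r)$ such that every free boundary minimal surface in $\BB^n(r)$, orientable or not, satisfies
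\[
b+|\partial\Sigma|+|\Sigma|\le C(n,r)\big(\Ind(\Sigma)+\gamma\big).
\]
\end{thmC}

\begin{proof}
Let $a$ run over an orthonormal basis of $\R^{n+1}$, and let $a^\perp$ be its projection to $N$. We have $\sum_a|a^\perp|^2=n-2$ and $\nabla_X^\perp a^\perp=-B(X,a^\top)$. Hence
\[
\sum_a|\nabla^\perp a^\perp|^2=|B|^2=\sum_{a,i,j}(a^\perp,B(e_i,e_j))^2 .
\]
For every real function $u$ this gives the classical trace identity
\[
\sum_a\I(u\,a^\perp)=(n-2)\Big(\int_\Sigma\big(|\nabla u|^2-2u^2\big)-\beta\int_{\partial\Sigma}u^2\Big).
\]
Taking $u=1$ shows that $\Ind(\Sigma)\ge1$.

Let $k=(n+1)\Ind(\Sigma)$. The span of the first $k+1$ Steklov eigenfunctions contains a function $u\ne0$ such that every $u\,a^\perp$ is $L^2$-orthogonal to all eigensections of $\I$ with negative eigenvalue. For this $u$ the left side above is nonnegative, so $\sigma_k\ge\beta$. By \eqref{eq:Has},
\begin{equation}\label{eq:length}
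\beta|\partial\Sigma|\le C_0\big((n+1)\Ind(\Sigma)+\gamma\big).
\end{equation}

The coordinate $x_0\ge\cos r$ satisfies $\Delta x_0=-2x_0$ on $\Sigma$ and $\partial_\nu x_0=-\sin r$ on $\partial\Sigma$. Integrating, we get
\[
2\cos r\,|\Sigma|\le\sin r\,|\partial\Sigma| .
\]

Finally, \eqref{eq:or} and \eqref{eq:nonor} hold for all $r<\frac\pi2$, and each implies $\N-(n-3)b\le3\Ind(\Sigma)+3n\gamma$. Combined with \eqref{eq:Nlarge}, this gives
\[
2b\le3\Ind(\Sigma)+3n\gamma+\frac{\beta|\partial\Sigma|}{\pi\cos^2r}.
\]
The theorem follows from \eqref{eq:length} and the last two inequalities.
\end{proof}

\end{document}
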